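\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{conjecture}[subsubsection]{Conjecture}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathscr O}
\newcommand{\kk}{\mathbf k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
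\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}

\title{Integral solutions of differential equations with non-nilpotent $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Litt conjecture that a solution of an algebraic differential equation is algebraic if only finitely many primes divide the denominators of its Taylor expansion at a non-singular point. We prove this, at every initial condition, for Schlesinger systems of any rank $r$ with at least $r+2$ poles and sufficiently general algebraic exponents. We also show that a globally bounded quotient of holonomic series is a quotient of $G$-functions. This proves the conjecture for every Riccati equation over $\Qbar(z)$ that does not come from a $G$-operator. For rational expressions in solutions of linear equations, it reduces the conjecture to a form of its linear case. Both proofs use the $p$-adic overconvergence that non-nilpotent $p$-curvature forces on an integral solution.
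\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Can a transcendental solution of an algebraic differential equation have an integral Taylor expansion at a non-singular point? Eisenstein showed in 1852 that only finitely many primes divide the denominators of an algebraic power series. For linear equations the converse is a conjecture attributed to Andr\'e and Christol. Lam and Litt \cite{LL25} have conjectured it for all equations, linear or not.

There are two established approaches. The first, due to the Chudnovskys, Andr\'e and Bost \cite{CC85b,And04,Bos01}, requires the solution to be uniformized by a manifold resembling $\CC^n$. The second, used in \cite{LL25}, is Hodge-theoretic, and requires the equation or the initial condition to come from algebraic geometry. We treat two large classes of non-linear equations without either assumption.

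\subsection{The conjecture}
A formal leaf of an algebraic foliation is \emph{integral} if the power series defining it have coefficients in a finitely generated $\Z$-algebra.

\begin{conjecture}[{\cite[Conjectures 1.1.1 and 2.3.1]{LL25}}]\label{conj}
An integral formal leaf through a non-singular point of an algebraic foliation is algebraic.
\end{conjecture}

Lam and Litt prove this for isomonodromy foliations when the initial condition is a Picard--Fuchs equation.

\subsection{Main results on isomonodromy}
Let $S$ be the space of $n$-tuples $t=(t_1,\dots,t_n)$ of distinct points of $\mathbb A^1$. Fix $\theta=(\theta_{ja})\in\Qbar^{nr}$, with $1\le j\le n$, $1\le a\le r$ and $\sum\theta_{ja}\in\Z$. A rank $r$ logarithmic connection on $\PP^1$ with poles at $t$ \emph{has exponents $\theta$} if its residue at $t_j$ has characteristic polynomial $\prod_a(T-\theta_{ja})$. The isomonodromic deformations of such connections, up to isomorphism, are governed by the Schlesinger system. For $r=2$ this is the Garnier system.

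Let $\mathfrak c\subset\mathbb A^{nr}$ be the hyperplane $\sum c_{ja}=0$. Call $c\in\mathfrak c$ \emph{non-resonant} if $c_{ja}\ne c_{jb}$ for $a\ne b$, and
\[
\sum_j\sum_{a\in I_j}c_{ja}\ne0\qquad\text{whenever } 0<|I_1|=\dots=|I_n|<r .
\]

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $n\ge r+2$. There is a non-zero polynomial $\Delta$ on $\mathfrak c$, with rational coefficients, with the following property. Suppose that $\Delta(\theta-\sigma\theta)\ne0$ for some $\sigma\in\Gal(\Qbar/\Q)$. Then for every $t\in S(\CC)$, and every connection $(\mathscr E,\nabla)$ on $\PP^1_\CC$ with poles at $t$ and exponents $\theta$, the following are equivalent:
\begin{enumerate}
\item $(\mathscr E,\nabla)$ has an algebraic isomonodromic deformation over $S$;
\item the formal isomonodromic deformation of $(\mathscr E,\nabla)$ is integral.
\end{enumerate}
If $r=2$, it suffices that $\theta-\sigma\theta$ be non-resonant.
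\end{theorem}

Conditions (1) and (2) are those of \cite[\S6.1]{LL25}. Thus (2) says that the formal deformation descends to a family of connections over $R[[x_1,\dots,x_n]]$, where the $x_i$ are coordinates on $S$ at $t$ and $R\subset\CC$ is a finitely generated ring.

\begin{example}
Let $L\ne\Q$ be a number field, and let $\sigma$ be non-trivial on $L$. The exponents $\theta\in L^{nr}$ with a given sum form an affine space over $\Q$, and the vectors $\theta-\sigma\theta$ are Zariski dense in $\mathfrak c$. So the theorem applies outside a proper Zariski closed subset of this affine space. For an explicit case, take the Garnier system with exponents $\pm2^j\sqrt2$ at $t_j$, for any $n\geq4$.
\end{example}

We deduce Theorem \ref{thm:main} from a criterion for arbitrary differential equations, stated precisely in Theorem \ref{thm:criterion}.

\begin{theorem}\label{thm:criterion-intro}
Let $y$ be a globally bounded solution of an algebraic differential equation on a curve over a number field. Suppose that, for a set of primes of positive density, the reduction of $y$ is a rational solution with bounded poles in phase space, along which the linearized equation has invertible $p$-curvature. Then $y$ is rational.
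\end{theorem}

Here a series over a number field $K$ is \emph{globally bounded} if its coefficients lie in some $\OO_K[1/N]$ and it has positive radius of convergence at every place. By the theorems of Cauchy and Lutz, an integral solution at a non-singular point is globally bounded.

\subsection{Main results on linearizable equations}
Fatou's lemma says that a rational series with integer coefficients is a quotient of integer polynomials whose denominator has constant term $1$. We prove an analogue for holonomic series, that is, for solutions of linear equations over $\Qbar(z)$. It involves the \emph{almost integral} series of Definition \ref{def:almost}, a class slightly larger than the globally bounded ones. A holonomic almost integral series is a $G$-function.

\begin{theorem}\label{thm:fatou}
Let $f\in\Qbar[[z]]$ be almost integral. Suppose that $f=a/b$, where $a$ and $b$ lie in some differential field and satisfy linear differential equations over $\Qbar(z)$. Then $f=g_1/g_2$ with $g_1,g_2\in\Qbar[[z]]$ holonomic and almost integral.
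\end{theorem}

No arithmetic assumption is made on $a$ and $b$. The proof gives the following cases of Conjecture \ref{conj}, again for all initial conditions.

\begin{corollary}\label{cor:riccati}
\leavevmode
\begin{enumerate}
\item Let $Q\in\Qbar(z)$. If $f'+f^2=Q$ has a transcendental globally bounded solution, then $(d/dz)^2-Q$ is a $G$-operator.
\item Suppose that a linear system over $\Qbar(z)$ has an irregular singularity or an irrational exponent, and that the identity component of its differential Galois group is almost simple. Then every globally bounded series that is a rational function of $z$ and of entries of solutions is algebraic.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:reduction}
Assume the Andr\'e--Christol conjecture in the following form: an almost integral formal flat section of a flat bundle on a smooth curve is algebraic. Then Conjecture \ref{conj} holds for every series in $\Qbar[[z]]$ that is a rational function of solutions of linear equations over $\Qbar(z)$ with an ordinary point at $0$.
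\end{corollary}

\begin{remark}
These results do not settle Conjecture \ref{conj}. They give no new case with nilpotent $p$-curvature, and in particular no new case of the Grothendieck--Katz conjecture. They also do not treat the weaker hypothesis of $\omega(p)$-integrality considered in \cite{LL25}.

Invertibility cannot be dropped from Theorem \ref{thm:criterion-intro}, which allows expansions at singular points. The logarithmic derivative of ${}_2F_1(\frac12,\frac12;1;z)$ is globally bounded and solves a Riccati equation. It is rational modulo every odd prime, but it is transcendental.
\end{remark}

\subsection{Proofs}
Both proofs end with the product formula, applied to a Hermite--Pad\'e determinant with about $m$ rows. Integrality bounds the product of its absolute values by $e^{Cm^2}$, with no control on $C$. We show that a prime of non-nilpotent $p$-curvature improves the bound by a factor $p^{-\delta m^2/p}$, where $\delta>0$ does not depend on $p$. As $\sum(\log p)/p$ diverges, the value of $C$ does not matter. This is why no uniformization is needed.

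\subsubsection{Proof of Theorem \ref{thm:fatou}}
We write a solution of a linear system as $gu$, where the vector $u$ is almost integral and the scalar $g$ is unknown. If $g(z+\eps)$ has generic $p$-adic radius $R<1$, then $g(z+\eps)g(z-\eps)$ has radius at least $\sqrt R$. The corresponding tensor product of fundamental matrices has no such improvement. The discrepancy produces approximate quadratic relations among the entries of $u$.

\subsubsection{Proof of Theorem \ref{thm:main}}
Modulo $p$, an integral isomonodromic deformation has a spectral curve whose tautological form extends in the directions of deformation. A dimension count shows that such spectral curves are rational and finite in number. It follows that the leaf modulo $p$ is algebraic and infinitesimally rigid. Its unique $p$-adic lift then extends to the complement of boundedly many discs of radius $p^{-\delta/p}$.

\subsection{Related work}
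Theorem \ref{thm:fatou} extends to quotients the Chudnovskys' theorem that the minimal operator of a $G$-function is a $G$-operator \cite{CC85a}. Theorem \ref{thm:criterion-intro} is a non-linear version of the method of B\'ezivin and Robba \cite{BR89}, who combined $p$-adic continuation with the P\'olya--Bertrandias criterion for linear equations. The overconvergence we use is modelled on work of Dwork and Robba \cite{DR77}. Almost integral series correspond to the $A$-analytic curves of Bost and Chambert-Loir \cite{BCL09}, and the expression $g(z+\eps)g(z-\eps)$ is familiar from Hirota's bilinear method.

The description of connections in characteristic $p$ by spectral curves comes from \cite{BMR08,BB07,Gro16}. The relation between the $p$-curvature of a connection and that of the isomonodromy foliation is computed in \cite[Appendix B]{LL25}. Our dimension count is in the spirit of Landesman and Litt's use of generic global generation \cite{LaLi24}. Recent work on $p$-curvature and isomonodromy includes \cite{LL26}, on isomonodromy foliations whose $p$-curvature vanishes, and \cite{EG26}, on the Grothendieck--Katz conjecture. First integrals of Painlev\'e equations in characteristic $p$ are studied in \cite{JLR26}.

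\section{Almost integral series and approximate relations}

\subsection{Almost integral series}
Let $K$ be a number field. For a place $v$, let $|\cdot|_v$ be the usual absolute value raised to the power $[K_v:\Q_v]/[K:\Q]$, so that the product formula holds. For a Laurent series $\varphi=\sum a_jz^j$ put
\[
|\varphi|_{v,s}=\sup_j|a_j|_vs^j .
\]
The norm of a vector or matrix is the maximum of the norms of its entries.

\begin{definition}\label{def:almost}
A series $\varphi\in K((z))$ is \emph{almost integral} if there are numbers $s_v\in(0,1]$ with
\[
\sum_v\log(1/s_v)<\infty,\qquad \sum_v\log^+|\varphi|_{v,s_v}<\infty .
\]
We call $(s_v)$ a \emph{system of radii} for $\varphi$.
\end{definition}

Finitely many such series have a common system of radii. If $\varphi=cz^k(1+\sum_{j\geq1} a_jz^j)$, we can shrink the radii so that $|a_j|_v\le s_v^{-j}$ for all $j$ and $v$. This bound passes to the inverse. Hence the almost integral Puiseux series over $\Qbar$ form a differential field $\mathscr A$. It contains the globally bounded series, and so by Eisenstein's theorem it contains the algebraic closure $F$ of $\Qbar(z)$.

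\subsection{The determinant}
A vector $\varphi\in K((z))^N$ \emph{satisfies a zero estimate} if there is a constant $c$ such that $\ord(P\cdot\varphi)\le c(1+\deg P)$ for all non-zero $P\in K[z]^N$.

\begin{proposition}\label{prop:det}
Let $\varphi\in K((z))^N$ be almost integral, with radii $(s_v)$, and satisfy a zero estimate. Let $\gamma_v\geq0$ be given for $v$ in some set of finite places. Suppose that, for each such $v$ and all large $m$, there is a non-zero $P\in\CC_v[z]^N$ of degree at most $m$ with
\[
|P\cdot\varphi|_{v,s_v}\le e^{-\gamma_vm+o(m)}|P|_{v,1},
\]
where $o(m)$ may depend on $v$. Then $\sum\gamma_v<\infty$.
\end{proposition}

\begin{proof}
We may assume that the $\varphi_i$ are power series and that $c$ is an integer. The $Nm$ series $z^j\varphi_i$ with $0\le j<m$ are linearly independent modulo $z^{cm+1}$. Take their truncations as the rows of a matrix, and let $\delta\in K^\times$ be a non-zero maximal minor. For every $v$,
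\begin{equation}\label{eq:trivial}
\log|\delta|_v\le Nm\bigl(\log^+|\varphi|_{v,s_v}+cm\log(1/s_v)\bigr),
\end{equation}
with an additional term $O(m\log m)$ if $v$ is archimedean.

Let $v$ be one of the given places. Choose $P$ as in the statement, of degree at most $m/2$, with $|P|_{v,1}=1$. The vectors $z^jP$ with $0\le j<\lfloor m/2\rfloor$ have linearly independent reductions. So, after row operations of determinant a unit, $\lfloor m/2\rfloor$ of the rows are the truncations of $z^jP\cdot\varphi$. This improves \eqref{eq:trivial} by $\gamma_vm^2/4+o(m^2)$.

Use the improvement at a finite set $\Sigma$ of places, apply the product formula, and let $m\to\infty$. We obtain $\sum_{v\in\Sigma}\gamma_v\le4cN\sum_v\log(1/s_v)$.
\end{proof}

\part{Linearizable differential equations}

\section{Quotients of holonomic series}

\subsection{The main proposition}
Write $\partial=d/dz$. Theorem \ref{thm:fatou} will follow from a statement about solutions of a linear system up to a scalar factor.

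\begin{proposition}\label{prop:scalar}
Let $A\in M_d(F)$ have trace zero. Let $u\in\mathscr A^d$ have entries linearly independent over $F$, and suppose that
\[
u'+\alpha u=Au
\]
with $\alpha\in\mathscr A$. Then $g'=\alpha g$ has a non-zero solution $g\in\mathscr A$.
\end{proposition}

\subsection{Preliminaries on equations of rank one}
Fix a finite place $v\mid p$ and $s\in(0,1]$. The norm $|\cdot|=|\cdot|_{v,s}$ is multiplicative on the ring of Laurent series of finite norm. Let $\mathbb K$ be the fraction field of this ring. For $\varphi\in\mathbb K$ write $\varphi(z+\eps)=\sum\varphi^{(j)}\eps^j/j!$. We have
\begin{equation}\label{eq:cauchy}
|\varphi^{(j)}/j!|\le|\varphi|s^{-j}.
\end{equation}
For $\beta\in\mathbb K$, let $G(\eps)=\sum G_j\eps^j$ be the solution of $dG/d\eps=\beta(z+\eps)G$ with $G(0)=1$. Thus $G_j=(\partial+\beta)^j(1)/j!$. Let $R=R(\beta)$ be the minimum of $s$ and the radius of convergence of $G$.

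\begin{lemma}\label{lem:rankone}
\leavevmode
\begin{enumerate}
\item For $m\ge1$ we have $\max_{j\le m}|G_j|s^j\ge(s/R)^m/(pm)$. In particular $R>0$.
\item We have $|G_j|\le R^{-j}$ for all $j$. If $p\nmid d$, then $R(d\beta)=R(\beta)$.
\item The coefficient of $\eps^j$ in $G(\eps)G(-\eps)$ has norm at most $(Rs)^{-j/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be the maximum in question. By the Leibniz rule and \eqref{eq:cauchy}, the operator $(\partial+\beta)^m/m!$ has norm at most $hs^{-m}$. Write $j=km+i$ with $0\le i<m$. By Legendre's formula, $j!/(m!^k\,i!)$ has $p$-adic valuation at most $(k+1)(1+\log m/\log p)$. Hence $|G_j|s^j\le(pmh)^{k+1}$. Let $j\to\infty$.

(2) The series $\beta(z+\eps)$ converges for $|\eps|<s$. So $G$, a non-zero solution of a non-singular first order equation, has no zero with $|\eps|<R$. The bound follows from the Newton polygon. The series attached to $d\beta$ is $G^d$. The bound for $G^d$ passes to $G$, because the binomial series of exponent $1/d$ is $p$-integral. The converse is clear.

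(3) Make the dependence of $G$ on $z$ explicit, and put
\[
B(\eps,\eta)=\frac{G(z;\eps+\eta)}{G(z;\eps)G(z;\eta)}=\frac{G(z+\eta;\eps)}{G(z;\eps)}=\sum B_{ik}\eps^i\eta^k .
\]
By (2) and \eqref{eq:cauchy}, the second expression gives $|B_{ik}|\le R^{-i}s^{-k}$. The first expression is symmetric, so also $|B_{ik}|\le s^{-i}R^{-k}$. Therefore $|B_{ik}|\le(Rs)^{-(i+k)/2}$. Finally, $G(\eps)G(-\eps)=1/B(\eps,-\eps)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scalar}}
Let $q=(q_k)$ be an $F$-basis of the span of the products $u_iu_j$. Write $u\otimes u=\iota q$, where $\iota$ is a matrix over $F$. Let $U(\eps)\in M_d(F[[\eps]])$ solve $dU/d\eps=A(z+\eps)U$ with $U(0)=1$. Then $\det U=1$. Put
\[
H(\eps)=\bigl(U(\eps)\otimes U(-\eps)\bigr)\iota=\sum H_j\eps^j .
\]

\begin{lemma}\label{lem:recover}
Every entry of $U(\eps)^{\otimes d}$ is a homogeneous polynomial of degree $d$, with coefficients in $F$, in the entries of $H(\eps)$.
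\end{lemma}

\begin{proof}
The homogeneous forms over $F$ that vanish at $u$ generate a prime ideal containing no linear form. As $F$ is algebraically closed, its zero set $\Gamma\subset F^d$ is irreducible and spans $F^d$. A linear form killing the columns of $\iota$ gives a quadratic form vanishing at $u$, and hence on $\Gamma$. So for $w\in\Gamma$ the tensor $w\otimes w$ is in the image of $\iota$, and $U(\eps)w\otimes U(-\eps)w$ is linear in the entries of $H$.

Take the tensor product of these vectors for $w_1,\dots,w_d\in\Gamma$, and apply the determinant to their second factors. The result is
\[
\det(w_1,\dots,w_d)\,U(\eps)^{\otimes d}(w_1\otimes\dots\otimes w_d).
\]
The tuples with non-zero determinant are Zariski dense in the irreducible variety $\Gamma^d$. So the corresponding tensors span $(F^d)^{\otimes d}$.
\end{proof}

Only finitely many elements of $F$ are needed to write $A$, $\iota$, the polynomials of Lemma \ref{lem:recover}, and the action of $\partial+2\alpha$ on the basis $q$. After replacing $z$ by a root, we may assume that they lie in a finite extension $L\subset K((z))$ of $K(z)$, and that $u$, $q$ and $\alpha$ have entries in $K((z))$.

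Let $(e_i)$ be a basis of the integral closure of $K[z]$ in $L$, and let $\varphi=(e_iq_k)_{i,k}$. Let $\alpha_+$ be the part of $\alpha$ without pole. Then $\exp(2\int\alpha_+)\varphi$ solves a linear system over $K(z)$, and its entries are linearly independent over $K(z)$. Shidlovskii's lemma \cite{BB85} says that such a solution satisfies a zero estimate. Hence so does $\varphi$.

By the recursion defining $U$, there are a non-zero $D\in K[z]$ and a constant $\kappa\geq1$ such that the entries of $D^{j+1}H_j$ have polynomial coordinates of degree at most $\kappa(j+1)$ in the basis $(e_i)$.

\subsubsection{Approximate relations}
Choose a common system of radii $(s_v)$ for $u$, $q$, $\alpha$ and the $e_i$. Fix a finite place $v\nmid d$ and put $s=s_v$. Let $G$ and $R=R_v$ be attached to $\beta=\alpha$. Both sides of
\begin{equation}\label{eq:resolvent}
U(\eps)u=G(\eps)\,u(z+\eps)
\end{equation}
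solve the same initial value problem in $\eps$, so the equality holds. Put $\rho=\sqrt{Rs}$. Since
\[
H(\eps)q=G(\eps)G(-\eps)\,u(z+\eps)\otimes u(z-\eps),
\]
Lemma \ref{lem:rankone}(3) gives
\begin{equation}\label{eq:small}
|H_jq|\le|u|^2\rho^{-j}.
\end{equation}

We next show that some $H_j$ is much larger than this. For a series $X$ in $\eps$ put $\|X\|_m=\max_{j\le m}|X_j|\rho^j$. This seminorm is submultiplicative. By \eqref{eq:resolvent}, $G^d$ is $u_1(z+\eps)^{-d}$ times an entry of $U^{\otimes d}u^{\otimes d}$. So Lemma \ref{lem:recover} gives $\|G^d\|_m\le C_v\|H\|_m^d$, with $C_v$ independent of $m$. On the other hand, Lemma \ref{lem:rankone}(1) and (2), applied to $d\alpha$, give
\[
\|G^d\|_m\ge(\rho/s)^m(s/R)^m/(pm)=(s/R)^{m/2}/(pm).
\]
Thus some row $h$ of some $H_j$ with $j\le m$ satisfies $|h|\rho^j\ge(s/R)^{m/2d}e^{-o(m)}$. By \eqref{eq:small},
\[
|h\cdot q|\le(R/s)^{m/2d}e^{o(m)}|h| .
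\]

Let $P$ be the vector of coordinates of $D^{j+1}h$. Then $\deg P\le\kappa(m+1)$ and $P\cdot\varphi=D^{j+1}h\cdot q$. Moreover $|D^{j+1}h|\le|P|_{v,1}\max_i|e_i|$. So Proposition \ref{prop:det} applies with $\gamma_v=\log(s_v/R_v)/(2d\kappa)$, and
\begin{equation}\label{eq:summable}
\sum_{v\nmid d\infty}\log(1/R_v)<\infty .
\end{equation}

\subsubsection{Conclusion}
Suppose that $\alpha$ has a pole, with leading term $cz^{-k}$. The coefficient of $z^{-kp}$ in $G_p$ is $c^p/p!$ if $k\ge2$, and $\binom cp$ if $k=1$. Assume that $k\ge2$, or that $k=1$ and $c\notin\Q$. Then, for a set of primes $p$ of positive density, this coefficient has absolute value $|p|_v^{-1}$ at some $v\mid p$. In the second case this follows from Chebotarev's theorem. At such places $R_v^{-p}\ge|p|_v^{-1}$, which contradicts \eqref{eq:summable}.

Hence $\alpha=c/z+\alpha_+$ with $c\in\Q$. Put $g_0=\exp\int\alpha_+\in K[[z]]$. Then
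\[
g_0(z+\eps)/g_0(z)=(1+\eps/z)^{-c}G(\eps).
\]
For almost all $v$, the coefficient of $\eps^j$ on the right has norm at most $R_v^{-j}$. On the left, this coefficient is a power series whose constant term is the $j$-th coefficient of $g_0$. At each of the remaining places $g_0$ has positive radius of convergence. By \eqref{eq:summable}, $g=z^cg_0$ is almost integral. \qed

\subsection{Proofs of Theorem \ref{thm:fatou} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:fatou}]
Let $E\subset\mathscr A$ be the differential field generated by $f$ over $F$. We may assume that the field containing $a$ and $b$ contains $E$. Let $M$ be the $F$-span of $a$, $b$ and their derivatives. It is a differential module of finite dimension. Choose an $E$-basis $b=b_1,b_2,\dots,b_k\in M$ of $EM$. Put $\omega=b_1\wedge\dots\wedge b_k$, and write $\partial\omega=\alpha\omega$ with $\alpha\in E$.

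The image of $\bigwedge_F^kM$ in $\bigwedge_E^kEM$ is $W\omega$, where $W\subset E$ is a finite-dimensional $F$-space stable under $\partial+\alpha$. It contains $1$. It also contains $f$, because $a\wedge b_2\wedge\dots\wedge b_k=f\omega$.

A basis $u$ of $W$ satisfies $u'+\alpha u=Au$ with $A\in M_d(F)$. Subtract $\operatorname{tr}(A)/d$ from both $\alpha$ and $A$, and let $g$ be given by Proposition \ref{prop:scalar}. The space $gW$ is stable under $\partial$, so $g$ and $gf$ are holonomic elements of $\mathscr A$. To obtain power series, keep only the terms of $g$ and $gf$ whose exponents lie in one suitable class modulo $\Z$, and divide by a power of $z$.
\end{proof}

We use the following facts \cite{CC85a,Kat70,DGS94}. The minimal operator of a $G$-function is a $G$-operator, and a $G$-operator has regular singularities and rational exponents. Multiplication by $z^c$ with $c\in\Q$ does not affect these properties.

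\begin{proof}[Proof of Corollary \ref{cor:riccati}]
(1) Apply Proposition \ref{prop:scalar} with $u=(1,f)$, $\alpha=f$ and $A=\left(\begin{smallmatrix}0&1\\Q&0\end{smallmatrix}\right)$. The resulting $g$ is a $G$-function times a rational power of $z$. Its minimal operator is $\partial^2-Q$, because $g'/g$ is transcendental.

(2) Suppose that $f$ is such a series and is transcendental. We use the notation of the previous proof, with $a$ and $b$ polynomials in $z$ and the entries of solutions. The differential module $gW$ has regular singularities and rational exponents. Hence so does $\End(gW)=\End(W)$. This module lies in the Tannakian category generated over $F$ by the given system. It is non-trivial, since otherwise $gW$ would be trivial and $f$ would lie in $F$.

The Galois group over $F$ is almost simple, so it acts on $\End(W)$ with finite central kernel. Each irreducible summand of the system therefore has a tensor power in the category generated by $\End(W)$. This tensor power has regular singularities and rational exponents, and hence so does the summand. This contradicts the hypothesis.
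\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reduction}]
Here $M$ becomes trivial over the field of Puiseux series. So do the quotient $W$ of $\bigwedge^kM$ and its twist $gW$ by a root of the determinant. The system $w'=Aw$ therefore extends to a flat bundle near a point over $z=0$ of a finite cover of the line. The formal flat section $gu$ is almost integral, so it is algebraic by assumption. Hence $f$ is algebraic.
\end{proof}

\part{Isomonodromy}

\section{An algebraicity criterion}

\subsection{Statement}\label{ss:statement}
Let $C$ be a smooth projective geometrically connected curve over $K$. Let $B\subset C(K)$ be finite and non-empty, and put $C^\circ=C\setminus B$. Let $z$ be an \'etale function on $C^\circ$ and $\partial=d/dz$. A differential equation is a smooth quasi-projective morphism $M\to C^\circ$ with a vector field $\xi$ lifting $\partial$. We spread these data out over $\OO_K[1/N]$, and enlarge $N$ freely. Along a solution $y$, the linearized equation is a connection $\nabla$ on $y^*T_{M/C^\circ}$.

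Cover $M$ by finitely many affine charts. Each chart $U$ is given as a closed subscheme of an affine space over $C^\circ$, whose first $d$ coordinates are \'etale on $U$. Consider a section of $M$ over a punctured formal disc in a geometric fibre of $C$. Its \emph{pole order} is the largest pole order of its coordinates, minimized over the charts containing it.

Bounds on pole orders pass through morphisms, uniformly in the characteristic. Indeed, let $T\to M$ be a morphism with $T$ affine of finite type. Choose functions $g_U$ on $T$ with sum $1$, such that $g_U$ vanishes outside the preimage of $U$ and its product with each coordinate of $U$ is regular on $T$. At any Laurent series point of $T$, some $g_U$ has order at most $0$. The coordinates of $U$ then have poles no worse than those of fixed functions on $T$.

\begin{theorem}\label{thm:criterion}
Let $b_0\in K(C)$ be a local parameter at $P_0\in B$. Let $y\in M(K((b_0)))$ be a solution whose coordinates in some chart $U_0$ are globally bounded. Let $\mathscr P$ be a set of primes $\pp$ of $K$ with $\sum_{\pp\in\mathscr P}(\log p)/p=\infty$, where $p$ is the residue characteristic. Suppose that for $\pp\in\mathscr P$:
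\begin{enumerate}
\item $y\bmod\pp$ is the expansion of a section $y_\pp$ over $C^\circ\bmod\pp$;
\item the pole orders of $y_\pp$ along $B$ are bounded independently of $\pp$;
\item the $p$-curvature $\Psi=\nabla_\partial^p$ of $y_\pp^*T_{M/C^\circ}$ is generically invertible.
\end{enumerate}
Then $y\in M(K(C))$.
\end{theorem}

In the proof, constants in $O(\cdot)$ do not depend on $\pp$, while constants in $O_\pp(\cdot)$ may. Fix a large $\pp\in\mathscr P$. Let $k$ be an algebraic closure of its residue field, and let $W=W(k)$.

\subsection{The $p$-adic solution}
The function $\det\Psi$ is regular on $C_k^\circ$, and by (2) it has poles of order $O(p)$ along $B$. It is killed by $\partial$, so it is a $p$-th power. Hence it has $O(1)$ zeros, each of order $O(p)$. Let $B_\pp\subset C(k)$ consist of $B$ and these zeros.

Let $\OO$ be the completed local ring of $C_W$ at the generic point of $C_k$. Lift each $P\in C(k)$ to a $W$-point, using the given one if $P\in B$, and let $b$ be a local equation of the lift. Then $\OO$ embeds in the $p$-adic completion $\OO_P$ of $W((b))$.

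\begin{lemma}\label{lem:lift}
The solution $y_\pp$ lifts uniquely to a solution $Y\in M(\OO)$, and the lift is also unique over each $\OO_P$. In particular $Y=y$ over $\OO_{P_0}$.
\end{lemma}

\begin{proof}
A solution modulo $p^j$ lifts as a point modulo $p^{j+1}$, by smoothness. Changing the lift by $p^j\delta$ changes its error as a solution by $p^j\nabla_\partial\delta$. The operator $\nabla_\partial$ is bijective over $k(C)$ and over $k((b))$, because its $p$-th power is $\Psi$.
\end{proof}

Fix $P$, and a chart realizing the pole order of $y_\pp$ at $P$. Write the coordinates of $Y$ as $\sum_{j\geq0}p^jY_j$, where the entries of $Y_j$ are Laurent series with Teichm\"uller coefficients.

\begin{lemma}[Overconvergence]\label{lem:growth}
If $P\notin B_\pp$, no $Y_j$ has a pole. There is a positive integer $\mu=O(p)$ such that, for $P\in B_\pp$ and $j\ge1$, the pole order of $Y_j$ is at most $(2j-1)\mu$.
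\end{lemma}

\begin{proof}
Let $F_l=0$ be the equations of the chart, with coordinates $x_i$. Then $Y$ is a zero of
\[
\Phi(x)=\bigl((F_l(x))_l,\ (\partial x_i-\xi_i(x))_{i\le d}\bigr),
\]
where the $F_l$ and $\xi_i$ are fixed polynomials with coefficients regular on $C^\circ$. Let $\mathscr L$ be the linearization of $\Phi$ at $y_\pp$.

We claim that the pole order of a vector $\delta$ over $k((b))$ exceeds that of $\mathscr L\delta$ by at most $O(p)$. Put $\delta^\circ=(\delta_1,\dots,\delta_d)$. Since the first $d$ coordinates are \'etale, $\delta$ is a linear combination of $\delta^\circ$ and the $dF_l(\delta)$, with coefficients fixed regular functions on the chart. So it suffices to bound $\delta^\circ$. For the same reason, $\nabla_\partial\delta^\circ$ is such a combination of the entries of $\mathscr L\delta$. Now
\[
\delta^\circ=\Psi^{-1}\nabla_\partial^{p-1}(\nabla_\partial\delta^\circ).
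\]
Each application of $\nabla_\partial$ raises the pole order by $O(1)$, and $\Psi^{-1}$ has pole order $O(p)$. This proves the claim. If $P\notin B_\pp$, the same argument shows that $\delta$ is regular when $\mathscr L\delta$ is.

For $j\ge1$ we have
\[
p^j\mathscr L(Y_j)\equiv-\Phi\Bigl(\sum_{i<j}p^iY_i\Bigr)\pmod{p^{j+1}} .
\]
The first assertion follows by induction. For the second, expand the right side modulo $p^{j+1}$. Apart from fixed coefficients, each term is a derivative $\partial Y_i$, or a product of $O(1)$ entries of the $Y_i$. All indices are less than $j$, and their sum is at most $j$. By induction, each term has pole order at most $(2j-2)\mu+O(1)$. So $Y_j$ has pole order at most $(2j-2)\mu+O(p)$. It suffices to take $\mu$ at least as large as this last error term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Let $x$ be a coordinate of $U_0$, and suppose that $f=x(y)$ is not in $K(C)$. Let $(e_i)$ be a basis of the integral closure of $K[b_0]$ in $K(C)$. We apply Proposition \ref{prop:det}, in the variable $b_0$, to $\varphi=(e_i,e_if)_i$.

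The zero estimate is Kolchin's \cite{Kol59}, and we recall the argument. Choose a differential polynomial $\Theta$ over $K(C)$ that vanishes at $f$ and has non-zero linearization there. For non-zero $\delta$ of large order, the indicial equation shows that $\ord\Theta(f+\delta)-\ord\delta$ is constant. If $h\in K(C)$ has degree at most $m$, then $\Theta(h)$ has degree $O(m)$. Hence $\ord(f-h)\leq O(m)$, which gives the zero estimate.

It remains to construct relations at $\pp$. For $P\notin B_\pp$ let $\mathscr R_P=W[[b]][1/p]$. For $P\in B_\pp$ let $\mathscr R_P$ be the ring of bounded analytic functions over $W[1/p]$ on the annulus $|p|^{1/2\mu}<|b|<1$. In each of these rings, a non-zero element is a polynomial times a unit, by Weierstrass preparation \cite[Chapter 8]{Ked10}.

In any chart containing $y_\pp$, the function $x$ is a quotient of regular functions whose denominator does not vanish identically on $y_\pp$. So Lemma \ref{lem:growth} shows that $x(Y)$ is a quotient of elements of $\mathscr R_P$. It lies in $\mathscr R_P$ for almost all $P$, since then we can use the chart $U_0$. Hence there is a non-zero regular function $Q$ on $C_W^\circ$ with $Qx(Y)\in\mathscr R_P$ for all $P$.

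Let $\widetilde B_\pp$ be the sum of the chosen lifts of the points of $B_\pp$. Modulo $p^j$, the element $Qx(Y)$ of $\OO$ is a global section of $\OO_C(m_j\widetilde B_\pp)$, where $m_j=2\mu j+O_\pp(1)$. For large $j$ it lifts to a section $R_j$ over $W$, by the vanishing of $H^1$. By Lemma \ref{lem:lift},
\[
Qf-R_j\in p^j\OO_{P_0}.
\]

Multiply by a polynomial in $b_0$ of Gauss norm $1$ and degree $O(m_j)$ that clears the poles of $Q$ and $R_j$ where $b_0$ is finite. Then expand in the basis $(e_i)$. This gives a polynomial vector $P_j$ of degree $O(pj)+O_\pp(1)$ with $|P_j\cdot\varphi|_{\pp,1}\le|p|_\pp^j$. The norms $|P_j|_{\pp,1}$ are bounded away from zero, because $Q$ is fixed.

Proposition \ref{prop:det} therefore applies with $\gamma_\pp=\delta(\log p)/p$, for some $\delta>0$ independent of $\pp$. This contradicts the hypothesis on $\mathscr P$. \qed

\section{Preliminaries on spectral curves}

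\subsection{Stationary spectral data}
Let $X=\PP^1\times S$, with coordinate $x$ on $\PP^1$, and let $D=\bigcup_j\{x=t_j\}$. For a point $t$ of $S$ over an algebraically closed field, let $\mathscr T_t$ be the restriction of $T_X(-\log D)$ to $\PP^1\times\{t\}$. There is an exact sequence
\[
0\to T_{\PP^1}(-D_t)\to\mathscr T_t\to\OO\otimes T_tS\to0 .
\]
For $\tau\in T_tS$, let $\mathscr T_{t,\tau}$ be the preimage of $\OO\cdot\tau$.

Let $c\in\mathfrak c$ be non-resonant. A \emph{spectral datum} over $(t,c)$ consists of a smooth projective curve $\Sigma$, a finite map $\pi:\Sigma\to\PP^1$ of degree $r$ that is \'etale over $D_t$, and a form
\[
\lambda\in H^0\bigl(\Sigma,\pi^*\Omega^1_{\PP^1}(D_t)\bigr)
\]
whose residues at the points over $t_j$ are $c_{j1},\dots,c_{jr}$. By non-resonance and the residue theorem, $\Sigma$ is connected and $\lambda(\partial_x)$ generates its function field over that of $\PP^1$.

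The datum is \emph{stationary} if $\lambda$ extends to a map $\Lambda:\mathscr T_t\to\pi_*\OO_\Sigma$. Such an extension is unique up to an element of $T_t^*S$, and it always exists if $\Sigma\simeq\PP^1$. A stationary datum is \emph{embedded by $\tau$} if $\Lambda(\mathscr T_{t,\tau})$ generates the algebra $\pi_*\OO_\Sigma$.

Let $\mathscr V\to S\times\mathfrak c$ be the moduli scheme of spectral data with $\Sigma\simeq\PP^1$, and let $\mathscr V_c\to S$ be its fibre over $c$.

\begin{definition}\label{def:good}
A non-resonant $c\in\mathfrak c(\Qbar)$ is \emph{good} if, for $(t,\tau)$ in a dense open subset of $TS$:
\begin{enumerate}
\item every stationary datum over $(t,c)$ has $\Sigma\simeq\PP^1$;
\item $\mathscr V_c\to S$ is finite \'etale over a neighbourhood of $t$;
\item every stationary datum over $(t,c)$ is embedded by $\tau$.
\end{enumerate}
\end{definition}

A spectral datum is determined by the characteristic polynomial of $\lambda$. These polynomials are parametrized by a scheme of finite type over $\Z$, and the conditions above are constructible. In particular they persist modulo almost all primes.

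\subsection{General residues are good}

\begin{proposition}\label{prop:good}
Let $n\ge r+2$. There is a non-zero polynomial $\Delta$ on $\mathfrak c$, with rational coefficients, such that $c$ is good whenever $\Delta(c)\ne0$. If $r=2$, every non-resonant $c$ is good.
\end{proposition}

\begin{proof}
For the first assertion it suffices to check each condition for general $(t,\tau,c)$.

\emph{Condition (1).} Given a stationary datum, write
\[
\pi_*\OO_\Sigma=\bigoplus_{i=0}^{r-1}\OO(-e_i),\qquad0=e_0<e_1\le\dots\le e_{r-1}.
\]
Let $\mathscr G=\OO\oplus\OO(-1)^m$ be the sum of the terms with $e_i\le1$. The function $\mu_j=\Lambda(\partial_{t_j})$ is a section of $(\pi_*\OO_\Sigma)(t_j)$, and hence of $\mathscr G(t_j)$. The vector field $\partial_x+\sum\partial_{t_j}$ is a global section of $\mathscr T_t$, so
\begin{equation}\label{eq:translation}
\lambda(\partial_x)+\sum_j\mu_j\quad\text{is constant.}
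\end{equation}
Thus $\lambda$ lies in $H^0(\mathscr G\otimes\Omega^1(D_t))$, which has dimension $n-1+m(n-2)$.

It follows that $\mathscr G$ generates the function field of $\Sigma$, and so $m\geq1$. The generic span of the $k$-fold products of its sections increases strictly with $k$ until it is the whole field. So it has dimension at least $\min(r,m+k)$. It is spanned by global sections of $(\pi_*\OO_\Sigma)(k)$, and therefore $e_{m+j}\le j+1$. Put $s=r-1-m\le r-2$. The genus $g$ of $\Sigma$ satisfies
\[
2g=2\sum_{i\geq1}(e_i-1)\le s(s+1)\le s(r-1).
\]
Covers of degree $r$ and genus $g$ depend on at most $2g+2r-2$ parameters. So, for fixed $t$ and varying $c$, the stationary data with given $g$ and $s$ depend on at most
\[
2g+2r-2+n-1+m(n-2)=nr-1+2g-s(n-2)
\]
parameters. If $g>0$, then $s>0$, and this number is less than $nr-1=\dim\mathfrak c$, because $n-2>r-1$.

\emph{Condition (2).} The scheme $\mathscr V$ is smooth over $S$. The cover contributes $2r-2$ parameters, and $\lambda$ contributes $r(n-2)+1$. So $\dim\mathscr V=\dim(S\times\mathfrak c)$, and the map is finite \'etale over a dense open set.

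\emph{Condition (3).} Fix $t$ and a cover $\pi$ with $\Sigma\simeq\PP^1$. Functions generate $\pi_*\OO_\Sigma$ if and only if they separate every subscheme $Z$ of length two in a fibre of $\pi$. These subschemes form a one-dimensional family. Those over $D_t$ are separated by $\lambda$.

By \eqref{eq:translation}, the polar part of $\mu_j$ is given by the vector $-c_j=(-c_{ja})_a$. The divisor $\pi^{-1}(t_j)$ is very ample. So, for $Z$ not over $D_t$, the condition that $\mu_j$ be constant on $Z$ is a non-trivial linear condition on $c_j$. The map $\lambda\mapsto(c_1,c_2)$ is surjective, since $H^1(\Sigma,\OO(r(n-4)))=0$. Hence the $\lambda$ for which both $\mu_1$ and $\mu_2$ are constant on a given $Z$ have codimension two.

For general $\lambda$, every $Z$ not over $D_t$ is therefore separated by $\mu_1$ or $\mu_2$. All but finitely many $Z$ are separated by $\lambda$ itself, so a general $\tau$ embeds the datum. The remaining pairs form a nowhere dense subset of $\mathscr V\times_STS$. By the dimension count in (2), their image in $TS\times\mathfrak c$ is nowhere dense.

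\emph{The case $r=2$.} Here $s=0$, so (1) always holds. The trace-free part of $\mu_1$ is a non-zero section of $\OO(-1)(t_1)\simeq\OO$, which gives (3). For (2), choose a coordinate $w$ on $\Sigma$ in which $\pi$ is a M\"obius function of $w^2$. Let $\pm w_j$ be the points over $t_j$, and put $\delta_j=c_{j1}-c_{j2}$. The logarithmic form with residues $c$ must vanish at $0$ and $\infty$, that is,
\[
\sum\delta_j/w_j=\sum\delta_jw_j=0 .
\]
These equations have independent differentials, since the $\delta_j$ are non-zero and the $w_j^2$ are distinct. Adding three parameters for the M\"obius function and removing one for the scaling of $w$, we see that $\mathscr V_c$ is smooth of dimension $n$. This gives (2).
\end{proof}

\section{Connections in positive characteristic}

\subsection{The spectral datum of a connection}
Let $\kk$ be algebraically closed of characteristic $p>r$. Let $\theta\in\kk^{nr}$ be such that $\theta^p-\theta$ is a non-resonant point of $\mathfrak c$. Let $V$ be a connection on $\PP^1_\kk$ with poles at $t$, exponents $\theta$, and $p$-curvature $\psi$. It is irreducible, since the exponents of a subconnection would have their sum in $\mathbb F_p$.

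Let $\Fr:\PP^1\to\PP^1$ be the map $x\mapsto x^p$, and let $\mathscr Z(V)\subset\Fr_*\End(V)$ be the sheaf of horizontal endomorphisms. The differences of the exponents at $t_j$ are not in $\mathbb F_p$. So $V$ is formally a sum of connections of rank one there, and $\psi((x-t_j)\partial_x)$ has the distinct eigenvalues $\theta_{ja}^p-\theta_{ja}$ at $t_j$.

Horizontal endomorphisms commute with $\psi$. It follows that $\psi$ generates $\mathscr Z(V)$ near the poles and at the generic point. The normalization $\Sigma$ of $\Spec\mathscr Z(V)$, with $\lambda=\psi$, is a spectral datum over $(t^p,\theta^p-\theta)$.

\subsection{Rigidity}

\begin{lemma}\label{lem:unique}
Let $(\Sigma,\pi,\lambda)$ be a spectral datum with $\Sigma\simeq\PP^1$, and let $R$ be $\kk$ or $\kk[\eps]/(\eps^2)$. Let $V_1,V_2$ be connections on $\PP^1_R$ of the same degree, with poles at $t$ and exponents $\theta$. Suppose that there are isomorphisms of algebras $\mathscr Z(V_i)\simeq\pi_*\OO_\Sigma\otimes R$ sending $\psi$ to $\lambda$. Then $V_1\simeq V_2$.
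\end{lemma}

\begin{proof}
Regard $\Fr_*V_i$ as a sheaf on $\Sigma_R$. It is flat over $R$, and its restriction to $\Sigma$ is torsion-free of rank $p$. So it is locally free of rank $p$. Horizontal maps $V_1\to V_2$ commute with $\psi$, so they are linear over $\OO_{\Sigma_R}$. They form a sheaf $\mathscr H$ on $\Sigma_R$. We claim that $\mathscr H$ is invertible and that
\[
\Fr_*V_1\otimes\mathscr H\xrightarrow{\ \sim\ }\Fr_*V_2 .
\]

The ring of crystalline differential operators on a curve is an Azumaya algebra of rank $p^2$ over its centre, and the centre acts through the $p$-curvature \cite[Theorem 2.2.3]{BMR08}. Away from the poles, both $\Fr_*V_i$ are thus splitting modules for the same Azumaya algebra on $\Sigma_R$, which proves the claim there. At a pole, use the formal decomposition. Two formal connections of rank one with the same residue and the same $p$-curvature are isomorphic, by Cartier descent \cite[Theorem 5.1]{Kat70}.

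Now $p\deg\mathscr H=\chi(V_2)-\chi(V_1)=0$. So $\mathscr H$ is trivial, and a generator is the required isomorphism.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\mathscr Z(V)=\pi_*\OO_\Sigma$ with $\Sigma\simeq\PP^1$, and that $\mathscr V_{\theta^p-\theta}\to S$ is \'etale at this datum. Let $V_\eps$ be a first order deformation of $V$ with the same poles and exponents. If $\mathscr Z(V_\eps)\to\mathscr Z(V)$ is surjective, then $V_\eps$ is the trivial deformation.
\end{lemma}

\begin{proof}
The kernel is $\eps\mathscr Z(V)$, so $\mathscr Z(V_\eps)$ is a flat deformation of $\mathscr Z(V)$. It is generically generated by the $p$-curvature, and so it is commutative. Its spectrum, with the $p$-curvature of $V_\eps$, is a first order deformation of the spectral datum over the fixed point $(t^p,\theta^p-\theta)$. By \'etaleness this deformation is trivial. Now apply Lemma \ref{lem:unique}.
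\end{proof}

\section{Proof of the main theorem}

In Theorem \ref{thm:main}, (1) implies (2) by Eisenstein's theorem. For the converse, Proposition \ref{prop:good} lets us assume that $c=\theta-\sigma\theta$ is good. As $c$ is non-resonant, no two exponents at a pole differ by a rational number, and every connection with exponents $\theta$ in characteristic zero is irreducible. Let $\nu$ be the generic degree of $\mathscr V_c\to S$.

\begin{proposition}\label{prop:orbit}
Let $(\mathscr E,\nabla)$ be defined over $\Qbar$, with poles at $t^0$ and exponents $\theta$. If its formal isomonodromic deformation is integral, then the orbit of the conjugacy class of its monodromy under $\pi_1(S)$ has at most $\nu!$ elements.
\end{proposition}

We prove this by checking the hypotheses of Theorem \ref{thm:criterion}. We work over a Galois number field $K$, and enlarge $K$ and $N$ as needed.

\subsection{The isomonodromy equation}
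Consider slope stable connections with exponents $\theta$ and degree $-\sum\theta_{ja}$ on the fibres of $X/S$. They form a stack of finite type over $\OO_K[1/N]$, which is a $\mathbb G_m$-gerbe over an algebraic space $M$.

We use two results of Inaba in characteristic zero \cite[Theorem 2.1 and \S2]{Ina13}. First, $M\to S$ is smooth and quasi-projective. Second, isomonodromy is given by algebraic vector fields $\xi_j$ on $M$ lifting the $\partial_{t_j}$. \'Etale locally on $M$, the universal connection extends along the $\xi_j$ by logarithmic operators that commute with $\nabla_{\partial_x}$.

These operators are unique up to scalars. Normalize them so that they induce the connection $d+\sum_{j,a}\theta_{ja}\,d\log(x-t_j)$ on the determinant. Their commutators are then scalars of trace zero, and so vanish. All of this spreads out over $\OO_K[1/N]$.

The integral deformation gives a leaf in $M\bigl(\OO_K[1/N][[t-t^0]]\bigr)$. After enlarging $K$ and $N$, it lifts to one of these \'etale charts. So its reductions carry flat logarithmic connections in all the variables $x,t_1,\dots,t_n$.

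\subsection{Restriction to a curve}
By Zariski's theorem, the fundamental group of a general line through $t^0$, intersected with $S$, surjects onto $\pi_1(S)$. Finitely many loops generate this group. So the surjectivity persists for the curves
\[
t(z)=t^0+z\tau_1+z^2\tau_2
\]
with $(\tau_1,\tau_2)$ in a non-empty Euclidean open set. Choose an algebraic such pair for which $(t(1),t'(1))$ lies in the open set of Definition \ref{def:good}.

Let $C$ be a connected cover of the $z$-line, of degree at most $\nu!$, over which the pullback of $\mathscr V_c$ splits generically. Let $P_0\in C$ lie over $z=0$. Choose $C^\circ$, not containing $P_0$, on which $z$ is \'etale, $(t(z),t'(z))$ lies in that open set, and $\mathscr V_c$ is a disjoint union of sections. The leaf restricts to a globally bounded solution $y$ at $P_0$ of the equation $\sum t_j'(z)\xi_j$ on $M\times_SC^\circ$.

Let $\mathscr P$ be the set of sufficiently large primes of $K$ with Frobenius $\sigma^{-1}$. By Chebotarev's theorem, $\sum_{\pp\in\mathscr P}(\log p)/p=\infty$. For $\pp\in\mathscr P$ we have
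\[
c^p\equiv\theta^p-\theta\pmod\pp .
\]

\subsection{The leaf modulo $\pp$}
Fix $\pp\in\mathscr P$, with residue field $\mathbb F$. Let $\kk$ be an algebraic closure of $\mathbb F((b_0))$. Put $t=t(z)\in S(\kk)$ and $\tau=t'(z)$, and let $V$ be the connection on $\PP^1_\kk$ given by $y\bmod\pp$.

The $p$-curvature of the flat connection in all variables gives a map $\mathscr T_{t^p}\to\mathscr Z(V)$ extending the $p$-curvature of $V$. So the spectral datum of $V$ is stationary. The conditions of Definition \ref{def:good} hold at $(t,\tau,c)$. By the Frobenius automorphism of $\kk$, they also hold at $(t^p,\tau^p,c^p)$. This has two consequences.
\begin{enumerate}
\item[(a)] We have $\Sigma\simeq\PP^1$. The spectral datum of $V$ is the Frobenius twist of the reduction of one of the $\nu$ sections of $\mathscr V_c$ over $C^\circ$.
\item[(b)] We have $\mathscr Z(V)=\pi_*\OO_\Sigma$. Away from the poles, this algebra is generated by the $p$-curvature of $V$ and by $\nabla_{\partial_z}^p$.
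\end{enumerate}

\subsubsection{Rationality}
By (a), the spectral datum is fixed by every automorphism of $\kk$ over $\mathbb F(C)$. By (b) and Lemma \ref{lem:unique}, so is the point $[V]\in M(\kk)$. Its coordinates are therefore purely inseparable over $\mathbb F(C)$. They also lie in the separable extension $\mathbb F((b_0))$. Hence $y\bmod\pp$ is a rational section $y_\pp$.

\subsubsection{Invertibility}
Suppose that the $p$-curvature $\Psi$ of the linearized equation has a kernel. By Cartier descent, the linearized equation has a non-zero solution over $\mathbb F((z))$. After multiplying by a power of $z^p$, we may assume that it is regular. It gives a solution over $(\mathbb F[\eps]/\eps^2)[[z]]$ deforming $y\bmod\pp$.

We obtain a deformation $V_\eps$ of $V$ to which $\nabla_{\partial_z}$ extends. The generators in (b) lift to $\mathscr Z(V_\eps)$, as does the generator $\psi$ near the poles. By Lemma \ref{lem:rigid}, $V_\eps$ is trivial. So the solution of the linearized equation is zero, a contradiction. This proves hypothesis (3) of Theorem \ref{thm:criterion}.

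\subsubsection{Poles}
Let $k=\overline{\mathbb F}$, and let $b$ be a local parameter at $P\in C(k)$. The Brauer group of $k((b))$ is trivial, so $y_\pp$ is represented by a connection $V$ over $k((b))$.

By (a), the coefficients of the characteristic polynomial of $\psi(\partial_x)$ are $p$-th powers of reductions of finitely many fixed functions. These functions are polynomials in $x$ and $1/\prod(x-t_j)$ with coefficients regular on $C^\circ$. So there is an integer $e\geq0$ such that
\[
(b^e\nabla_{\partial_x})^p=b^{ep}\psi(\partial_x)
\]
has integral eigenvalues for the Gauss valuation of $k((b))(x)$. We can take $e$ bounded independently of $\pp$, and $e=0$ if $P\in C^\circ$.

The iterates of $b^e\nabla_{\partial_x}$, applied to any lattice for this valuation, therefore span a lattice. That lattice determines a reflexive, hence locally free, extension $E$ of $V$ to $\PP^1_{k[[b]]}$. The operator $b^e\nabla$ is a $b^e$-connection $E\to E\otimes\Omega^1(D)$, where $D$ is the closure of the polar divisor.

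If $P\in C^\circ$, the special fibre is a connection with exponents $\theta$. It is irreducible, and hence stable. So $y_\pp$ extends over $P$, which proves hypothesis (1).

For $P\in B$ we use Langer's semistable reduction theorem \cite[\S5]{Lan14}. It says that a flat family of modules over a smooth Lie algebroid, on a smooth projective scheme over a discrete valuation ring, can be modified along the special fibre so that this fibre is slope semistable, provided that the generic fibre is. We apply it to $T_{\PP^1}(-D)$ with anchor and bracket multiplied by $b^e$.

In the resulting special fibre, consecutive terms of the splitting type differ by at most $n-2$. Indeed, a larger gap would give a destabilizing subbundle preserved by $b^e\nabla$. The degree is fixed, so the splitting type is bounded independently of $\pp$.

Thus $(t,b^e,E,b^e\nabla)$ comes from a $k[[b]]$-point of a fixed scheme $T$ of finite type over $\OO_K[1/N]$. This scheme parametrizes $t\in(\PP^1)^n$, a scalar $\hbar$, a locally free quotient of a fixed bundle, and an $\hbar$-connection on that quotient with poles at $t$. Let $T^\circ$ be the locally closed subscheme where $\hbar$ is invertible, $t\in S$, and the rescaled connection has exponents $\theta$. After enlarging $N$, there is a morphism $T^\circ\to M$.

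On an affine chart of $T$, the functions inverted to obtain $T^\circ$ are $\hbar$ and an equation of $(\PP^1)^n\setminus S$. Both have bounded valuation at our point. So it has bounded pole order in $T^\circ\times_SC^\circ$. By \S\ref{ss:statement}, the same holds in $M\times_SC^\circ$. This proves hypothesis (2).

\subsection{The proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
By Theorem \ref{thm:criterion}, $y$ is a rational section over $C$. The conjugacy class of the monodromy is locally constant along it. So the orbit of this class under the fundamental group of a dense open subset of the $z$-line has at most $\nu!$ elements. That group surjects onto $\pi_1(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(\mathscr E,\nabla)$ and its integral deformation are defined over a finitely generated ring $R\subset\CC$ containing the $\theta_{ja}$. Let $Z$ be the complex variety of homomorphisms $R\to\CC$ that fix $\theta$. Proposition \ref{prop:orbit} applies to the specialization at every $\Qbar$-point of $Z$.

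These points are dense in the Euclidean topology, and the monodromy varies continuously on $Z$. The points of the character variety whose orbits have at most $\nu!$ elements form a closed set. So the monodromy of $(\mathscr E,\nabla)$, which is irreducible, has finite orbit under $\pi_1(S)$.

Twist by a connection of rank one, which extends to $X\setminus D$, so that the determinant has finite monodromy. By \cite[Proposition 7.7.3]{LL25}, the Deligne extension of an irreducible local system with finite determinant and finite orbit has an algebraic isomonodromic deformation. No two exponents at a pole differ by an integer. So $(\mathscr E,\nabla)$ is obtained from the Deligne extension by elementary transformations along eigenspaces of the residues. These can be carried out in families, which proves (1).
\end{proof}

\begin{thebibliography}{BMR08}

\bibitem[And04]{And04} Y. Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, Geometric aspects of Dwork theory, de Gruyter, 2004, 55--112.

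\bibitem[BB85]{BB85} D. Bertrand and F. Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 181--192.

\bibitem[BB07]{BB07} R. Bezrukavnikov and A. Braverman, \emph{Geometric Langlands correspondence for $D$-modules in prime characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. 3 (2007), 153--179.

\bibitem[BCL09]{BCL09} J.-B. Bost and A. Chambert-Loir, \emph{Analytic curves in algebraic varieties over number fields}, Algebra, arithmetic, and geometry, Vol. I, Birkh\"auser, 2009, 69--124.

\bibitem[BMR08]{BMR08} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.

\bibitem[Bos01]{Bos01} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

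\bibitem[BR89]{BR89} J.-P. B\'ezivin and P. Robba, \emph{A new $p$-adic method for proving irrationality and transcendence results}, Ann. of Math. 129 (1989), 151--160.

\bibitem[CC85a]{CC85a} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions}, Lecture Notes in Math. 1135, Springer, 1985, 9--51.

\bibitem[CC85b]{CC85b} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, 1985, 52--100.

\bibitem[DGS94]{DGS94} B. Dwork, G. Gerotto and F. Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton, 1994.

\bibitem[DR77]{DR77} B. Dwork and P. Robba, \emph{On ordinary linear $p$-adic differential equations}, Trans. Amer. Math. Soc. 231 (1977), 1--46.

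\bibitem[EG26]{EG26} H. Esnault and M. Groechenig, \emph{The Grothendieck--Katz conjecture for privileged local systems}, arXiv:2606.16873.

\bibitem[Gro16]{Gro16} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. 23 (2016), 989--1047.

\bibitem[Ina13]{Ina13} M. Inaba, \emph{Moduli of parabolic connections on a curve and Riemann--Hilbert correspondence}, J. Algebraic Geom. 22 (2013), 407--480; arXiv:math/0602004.

\bibitem[JLR26]{JLR26} N. Joshi, T. Lasic Latimer and P. Roffelsen, \emph{On difference-differential Lax pairs and integrals of Painlev\'e equations in finite characteristic}, arXiv:2607.06980.

\bibitem[Kat70]{Kat70} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Ked10]{Ked10} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

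\bibitem[Kol59]{Kol59} E. Kolchin, \emph{Rational approximation to solutions of algebraic differential equations}, Proc. Amer. Math. Soc. 10 (1959), 238--244.

\bibitem[LaLi24]{LaLi24} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024), 683--729.

\bibitem[Lan14]{Lan14} A. Langer, \emph{Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. 19 (2014), 509--540.

\bibitem[LL25]{LL25} Y. H. J. Lam and D. Litt, \emph{Algebraicity and integrality of solutions to differential equations}, arXiv:2501.13175.

\bibitem[LL26]{LL26} Y. H. J. Lam and D. Litt, \emph{$p$-curvature and non-abelian cohomology}, arXiv:2601.07933.

\end{thebibliography}

\end{document}
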